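\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Canonical heights and discriminants]{Canonical heights, discriminants, and weighted homogeneous families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a weighted homogeneous family $f_t(z)=F(z^e,t)$ of degree $d$, Ingram proved Silverman's conjectural lower bound on the canonical height, with a constant depending on the number field and on the number of places of bad reduction. Over fields of bounded degree we remove both dependences unconditionally, provided that the field generated by $t^{d-1}$ has discriminant at least a fixed power, however small, of the multiplicative height of $t$. A similar result holds for all polynomials. Assuming the $abc$ Conjecture, we remove the dependence on bad reduction for every weighted homogeneous family and every parameter. Combining the two arguments, we show that the $abc$ Conjecture for fields of bounded degree implies the conjectures of Silverman and of Morton and Silverman for $z^d+t$ when $d\neq 3,4$, with constants depending only on $d$ and the degree of the field.
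\end{abstract}
\maketitle

\section{Introduction}

Two conjectures predict that a rational function $f$ of degree $d\geq2$ over a number field $K$ has few $K$-rational points of small canonical height. The first, due to Silverman \cite[Conjecture~4.98]{ads}, asks for an $\epsilon>0$, depending only on $d$ and $K$, such that
\begin{equation}\label{eq:lang}
\hat h_f(z)\geq\epsilon\max\{h_{\mathsf{M}_d}(f),\log|\operatorname{Norm}\mathfrak{R}_f|\}\quad\text{for all non-preperiodic }z\in K.
\end{equation}
Here $h_{\mathsf{M}_d}$ is a fixed ample height on the moduli space and $\mathfrak{R}_f$ is the minimal resultant. The second, due to Morton and Silverman \cite{ms}, asks for a $B$, depending only on $d$ and $[K:\QQ]$, such that
\begin{equation}\label{eq:ubc}
\#\{z\in K: z\text{ is preperiodic for }f\}\leq B.
\end{equation}

Ingram \cite{ingram} studied these questions for \emph{weighted homogeneous} families $f_t(z)=F(z^e,t)$, where $e\geq2$ and $F(X,Y)$ is a form over a number field $k$ divisible by neither variable. We always take the weight $e$ as large as possible, so that $F$ is not a form in $X^q$ and $Y^q$ for any $q\geq2$. This only replaces $t$ by a power, and it makes $t\mapsto f_t$ injective. The main theorem of \cite{ingram} is \eqref{eq:lang} for such a family, with $\epsilon$ depending on $K$ and on the number $s$ of places of bad reduction. Under the $abc$ Conjecture the dependence on $s$ is removed there for $t$ in certain thin sets.

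The first of these results was extended to all polynomials by Looper \cite{looper19} and to all rational functions by Yap \cite{yap}, who obtains $\hat h_f(z)\geq d^{-O(s\log s)}h_{\mathsf{M}_d}(f)$. Over a fixed field, Looper \cite{looper21,looperpoly} obtained bounds free of $s$ for $z^d+t$ with $d\geq5$ from the $abc$ Conjecture, and for all polynomials from the higher-dimensional $abcd$ Conjecture. Recently Zhang \cite{zhang} proved \eqref{eq:ubc} unconditionally for $z^d+t$ with $d\geq4$, with $B$ depending on $K$. That result does not address \eqref{eq:lang}.

Our first theorem is unconditional, and its constants depend on neither $s$ nor $K$.

\begin{theorem}\label{th:disc}
Let $f$ be a weighted homogeneous family of degree $d$ over $k$, let $D\geq1$, and let $\gamma>0$. There exist $\epsilon>0$ and $B$, depending only on $f$, $D$, and $\gamma$, such that \eqref{eq:lang} and \eqref{eq:ubc} hold for $f_t$ whenever $[K:k]\leq D$ and $t\in K$ satisfies
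\[\log|\Disc k(t^{d-1})|\geq\gamma h(t).\]
\end{theorem}

For example, a single $\epsilon$ and a single $B$ serve for all of the polynomials
\[z^2-\left(\frac{a+\sqrt m}{b}\right)^2\quad\text{over }\QQ(\sqrt m),\]
where $m>1$ is squarefree and $a,b\leq m^{100}$ are positive integers.

The method is not tied to special families. For a monic centred polynomial $f(z)=z^d+a_2z^{d-2}+\cdots+a_d$, let $h(f)$ be the height of $[1:a_2^{1/2}:\cdots:a_d^{1/d}]$. Let $k_f$ be the intersection of the fields of moduli of the iterates of $f$. In other words, $k_f$ is the fixed field of the group of $\sigma\in\operatorname{Gal}(\overline{\QQ}/\QQ)$ such that $\sigma f^p$ is affinely conjugate to $f^p$ for some $p\geq1$.

\begin{theorem}\label{th:poly}
Let $d\geq2$, $D\geq1$, and $\gamma>0$. There exist $\epsilon>0$ and $B$ with the following property. If $[K:\QQ]\leq D$, and $f\in K[z]$ is monic and centred of degree $d$ with $\log|\Disc k_f|\geq\gamma h(f)$, then \eqref{eq:ubc} holds, and $\hat h_f(z)\geq\epsilon\max\{1,h(f)\}$ for all non-preperiodic $z\in K$.
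\end{theorem}

Silverman's lower bound for the height in terms of the discriminant \cite{sildisc} can give statements of this kind only when $\gamma$ is large, since passing from $h$ to $\hat h_f$ loses a fixed multiple of $h(f)$. To reach every $\gamma>0$, we compare the orbit $z_0,z_1,\ldots$ with a Galois conjugate. At each place whose inertia group contains $\sigma$, the points $(z_i,\sigma z_i)$ lie close to a few lines, so a determinant formed from them is very small. At the other places a basis built from iterates of $f$ keeps the determinant from being large. The product formula then bounds the ramification, unless the points lie on a periodic curve. This is an instance of the $p$-adic determinant method (compare \cite{hb}), and the basis is the one used by Benedetto \cite{benedetto} and Baker \cite{baker}.

Over a fixed field, Theorem~\ref{th:disc} covers only finitely many parameters. For the rest we have the following, which removes the thin set from \cite[Theorem~2]{ingram}.

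\begin{theorem}\label{th:abc}
For each $d\geq2$ there exist $\epsilon_d>0$ and $N_d$ with the following property. Let $f$ be a weighted homogeneous family of degree $d$ over a number field $K$. Suppose either that the $abc$ Conjecture holds for $K$ and $T=K$, or that $T=\mathcal{O}_{K,S}$ for a finite set $S$ of places. Then, for all but finitely many $t\in T$, every $z\in K$ with at least $N_d$ distinct iterates satisfies
\[\hat h_{f_t}(z)\geq\epsilon_dh(t).\]
In particular, \eqref{eq:lang} and \eqref{eq:ubc} hold with constants independent of $t\in T$.
\end{theorem}

The second case is unconditional, and $\epsilon_d$ does not depend on $S$. The proof follows Looper's strategy \cite{looper21,looperpoly} of applying a Diophantine inequality to differences of points of small height, but chooses the points so that three-term relations suffice.

The two arguments complement each other. The first shows that points of small height generate fields of small discriminant, and over such fields the second is uniform. By the \emph{$abc$ Conjecture in bounded degree} we mean the $abc$ Conjecture with a constant that is polynomial in the discriminant for fields of each degree; see \eqref{eq:abcD}. It follows from Vojta's conjecture for algebraic points on the line \cite{vojta}, and from the uniform $abc$ Conjecture of \cite{gs}.

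\begin{theorem}\label{th:degree}
Assume the $abc$ Conjecture in bounded degree. Let $f$ be a weighted homogeneous family of degree $d$ over $k$, and let $D\geq1$. Suppose that $\gcd(D,d-1)=1$, or that $f_t(z)=z^d+t$ with $d\geq5$. Then there exist $\epsilon>0$ and $B$, depending only on $f$ and $D$, such that \eqref{eq:lang} and \eqref{eq:ubc} hold for $f_t$ whenever $[K:k]=D$ and $t\in K$.
\end{theorem}

A unicritical polynomial is conjugate to some $z^d+t$ over an extension of degree at most $d-1$. Hence this one-dimensional hypothesis implies the full conjecture of Morton and Silverman for quadratic polynomials, and for unicritical polynomials of degree at least $5$. We do not prove \eqref{eq:lang} unconditionally for all $t$ in a fixed field, and we do not remove the condition on $D$ in Theorem~\ref{th:degree} for general families.

Section~\ref{sec:local} contains the local estimates. Theorems~\ref{th:disc} and~\ref{th:poly} are proved in Section~\ref{sec:disc}. Section~\ref{sec:abc} constructs $abc$ triples from points of small height, and Section~\ref{sec:end} deduces Theorems~\ref{th:abc} and~\ref{th:degree}.

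\section{Local considerations}\label{sec:local}

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the standard absolute value on $\QQ$, fix an embedding $\overline K\subseteq\CC_v$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. For finite $v$, let $\pi_v$ be the positive generator of $\log|K^*|_v$. We consider polynomials $f\in K[z]$ of two kinds.
\begin{itemize}
\item If $f$ is a general monic centred polynomial, put $\ell_v=\max_j\frac1j\log^+|a_j|_v$, so that $h(f)=\sum n_v\ell_v$. Let $S_0$ be the set of archimedean places.
\item If $f=f_t$ is viewed as a member of a weighted homogeneous family over $k\subseteq K$, put $\ell_v=\frac1e\log^+|t|_v$ and $g(w)=F(w^e,1)$. Let $S_0$ consist of the places above a fixed finite set of places of $k$. We choose this set so that every $v\notin S_0$ is finite, has residue characteristic greater than $d$, and lies above a place unramified in the splitting field of $g$. We also require that the leading coefficient of $g$, its roots, and the differences of its distinct roots be units outside $S_0$.
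\end{itemize}
We write $O_v(1)$ for a quantity which is zero for $v\notin S_0$, and is otherwise bounded in terms of $d$, the family, and any auxiliary integers that have been fixed. Thus $\sum n_vO_v(1)$ is bounded independently of $K$. Let
\[G_v(x)=\lim_{j\to\infty}d^{-j}\log^+|f^j(x)|_v,\]
so that $G_v\geq0$, $G_v\circ f=dG_v$, and $\hat h_f=\sum n_vG_v$. For $0\leq b<d^r$, with base $d$ expansion $b=\sum b_jd^j$, the polynomial $P_b=\prod_{j<r}(f^j)^{b_j}$ has degree $b$.

\begin{lemma}\label{lem:escape}
For all $x\in\CC_v$ and $0\leq b<d^r$ we have
\begin{gather*}
\log^+|x|_v\leq\max\{\ell_v,G_v(x)\}+O_v(1),\\
\log|P_b(x)|_v\leq(d-1)r\big(\ell_v+d^rG_v(x)\big)+O_v(1).
\end{gather*}
\end{lemma}

\begin{proof}
If $f=\sum a_jz^{d-j}$, then $\log|a_0|_v=O_v(1)$ and $\log|a_j|_v\leq j\ell_v+O_v(1)$. So there are constants $0\leq\mathfrak b_v\leq\mathfrak a_v=O_v(1)$ such that $\log|x|_v>\ell_v+\mathfrak a_v$ implies
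\[\log|f(x)|_v\geq d\log|x|_v-\mathfrak b_v\geq\log|x|_v.\]
For such $x$, induction gives $G_v(x)\geq\log|x|_v-\mathfrak b_v$. This proves the first inequality, and the second follows by applying it to each $f^j(x)$.
\end{proof}

The next lemma is the source of the gain at ramified places.

\begin{lemma}\label{lem:det}
Let $K/\QQ$ be Galois, let $v$ be a finite place, and let $\sigma$ lie in the inertia group $I_v$. Let $f\in K[z]$ be monic and centred, let $n=d^r\geq8$, and put $\kappa=\lfloor\sqrt{n/8}\rfloor$. If $x_1,\ldots,x_{n^2}\in K$ satisfy $\log|f^r(x_i)|_v\leq\ell_v$, then
\[\log\left|\det\big(x_i^a(\sigma x_i)^b\big)_{i;\ 0\leq a,b<n}\right|_v\leq2(d-1)rn^2\ell_v-\tfrac12\kappa n^2\pi_v.\]
\end{lemma}

\begin{proof}
Extend $\sigma$ to an isometric automorphism of $\CC_v$. Call two elements \emph{congruent} if their difference has absolute value at most $\exp(-\kappa\pi_v)$. Choose $c\in\CC_v$ with $\log|c|_v=(d-1)r\ell_v$, and let $\mathsf A$ be the matrix with entries $c^{-2}P_a(x_i)\,\sigma(P_b(x_i))$. As the $P_a$ are monic, the determinant in question is $c^{2n^2}\det\mathsf A$. We will show that $\mathsf A$ is congruent to an integral matrix of rank at most $n^2/2$. Expanding $\det\mathsf A$ multilinearly in its rows then proves the lemma.

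Let $U=\{x:\log|x|_v\leq\ell_v\}$, so that $f^{-1}(U)\subseteq U$. The set $f^{-(r-1)}(U)$ is a finite disjoint union of closed disks $V$, each mapped onto $U$ by $f^{r-1}$. These disks contain the $x_i$ and the $n$ roots of $f^r$, and on each of them $|P_a|_v\leq|c|_v$. Let $n_V$ be the number of roots of $f^r$ in $V$, with multiplicity.

Fix a disk $V$ containing one of the $x_i$, say $x$, and choose a coordinate $T=(X-x)/\tau$ identifying $V$ with the unit disk. Write $T_i$ for the coordinate of $x_i\in V$. Let $W(T)$ be the monic polynomial whose roots correspond to those of $f^r$ in $V$. The ratio $|f^r|_v/|W|_v$ is constant on $V$, and comparing suprema shows that it equals $\exp(d\ell_v)$. Hence $\log|W(T_i)|_v\leq-(d-1)\ell_v$.

Now $c^{-1}P_a$ is an integral polynomial in $T$, so its remainder modulo $W^{2\kappa}$ is integral, of degree less than $2\kappa n_V$. The two take congruent values at each $T_i$. Indeed, if $\ell_v>0$ then $(d-1)\ell_v\geq(d-1)\pi_v/d\geq\pi_v/2$. If $\ell_v=0$ then $V=U$ and $n_V=n>\deg P_a$, so the two are equal.

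The same holds for $c^{-1}\sigma P_b$ on $\sigma V$, in any coordinate $T'=(Y-\sigma x)/\tau'$ with $|\tau'|_v=|\tau|_v$. Among the $x_i\in V$ let $y$ be farthest from $x$, and take $\tau'=\tau\,\sigma(y-x)/(y-x)$. Then $\lambda_i=(x_i-x)/(y-x)\in K$ is integral, and the coordinate $T_i'$ of $\sigma x_i$ satisfies
\[|T_i'-T_i|_v=\left|\frac{y-x}{\tau}\right|_v|\sigma\lambda_i-\lambda_i|_v\leq\exp(-\pi_v).\]
(If $y=x$, take $\tau'=\tau$, so that $T_i=T_i'=0$.)

The product of the two remainders is an integral combination of the polynomials $T^\mu(T'-T)^\nu$ with $\mu<4\kappa n_V$. At $(T_i,T_i')$ the terms with $\nu\geq\kappa$ are congruent to $0$. So the rows of $\mathsf A$ belonging to $V$ are congruent to those of an integral matrix of rank at most $4\kappa^2n_V$. Summing over $V$ gives rank at most $4\kappa^2n\leq n^2/2$.
\end{proof}

For the rest of this section $f=f_t$ is weighted homogeneous, with $t\neq0$. Choose $u$ with $u^e=t$. In the coordinate $w=z/u$, the map $f$ becomes $\psi(w)=u^{d-1}g(w)$. Put
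\[\rho_v(x,y)=\ell_v-\log|x-y|_v,\]
and call $x\in K$ \emph{$M$-bounded} at $v$ if $d^MG_v(x)\leq\ell_v$. For bounded orbits of $z^d+t$ at tame places, part~\eqref{it:words} below is the distance formula of \cite[\S2]{zhang}.

\begin{lemma}\label{lem:itin}
There is a constant $0\leq\mathfrak c_v=O_v(1)$ such that the following holds when $\ell_v>\mathfrak c_v$ and $M\geq2$. If $x$ is $M$-bounded and $0\leq j<M$, then $\log|f^j(x)|_v=\ell_v+O_v(1)$, and $g$ has a unique root $\omega_j$ nearest to $f^j(x)/u$. We call the word $\omega_0\omega_1\cdots\omega_{M-1}$ the \emph{itinerary} of $x$.
\begin{enumerate}
\item\label{it:classes} For $L<M$, the $M$-bounded points can be divided into $d^L$ classes, within each of which $\rho_v\geq L\ell_v+O_v(1)$.
\item\label{it:words} Suppose that $g$ has simple roots, and that the itineraries of distinct $M$-bounded points $x,y$ share their first $L<M$ letters. Then $\rho_v(x,y)\geq(d-1)L\ell_v+O_v(1)$, with equality if the next letters differ.
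\item\label{it:gap} Suppose that $v\notin S_0$ and that an $M$-bounded point exists. Then $\pi_v\leq\ell_v$. If $d\geq4$, and $x,y,y'$ are $M$-bounded with $\rho_v(x,y')<\rho_v(x,y)\leq(M-1)\ell_v$, then $\rho_v(x,y)-\rho_v(x,y')\geq3\pi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_j=f^j(x)/u$. By Lemma~\ref{lem:escape}, $\log|w_j|_v\leq O_v(1)$ for $j\leq M$. Let $\omega_j$ be a root of $g$ nearest to $w_j$, and let $\alpha_j\leq d/e$ be its multiplicity. Since $g(w_j)=u^{1-d}w_{j+1}$, for $j<M$ we have
\begin{equation}\label{eq:near}
\alpha_j\log|w_j-\omega_j|_v=-(d-1)\ell_v+\log|w_{j+1}|_v+O_v(1).
\end{equation}
In particular $\log|w_j-\omega_j|_v\leq-\ell_v+O_v(1)$.

About each root $\omega$ fix a disk, so small that these disks are at positive distance from one another and from $0$, and that within each of them
\begin{align}
\log|g'(w)/g(w)|_v&=-\log|w-\omega|_v+O_v(1),\label{eq:logder}\\
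\log|g(w)-g(w')|_v&=\log|w-w'|_v+O_v(1)\quad\text{if $\omega$ is simple.}\label{eq:simple}
\end{align}
Choose $\mathfrak c_v$ so that $w_j$ must lie in the disk about $\omega_j$. For $v\notin S_0$ we may use residue classes and $\mathfrak c_v=0$. This gives the first assertions, and \eqref{it:words} follows by applying \eqref{eq:simple} $L$ times.

For \eqref{it:classes}, note that $\psi'(w_j)=w_{j+1}g'(w_j)/g(w_j)$. By \eqref{eq:logder} and the chain rule,
\[\log|(\psi^L)'(w_0)/\psi^L(w_0)|_v\geq L\ell_v+O_v(1).\]
This logarithmic derivative is the sum of $1/(w_0-\zeta)$ over the $d^L$ roots $\zeta$ of $\psi^L$. So $\log|w_0-\zeta|_v\leq-L\ell_v+O_v(1)$ for some $\zeta$, and we classify $x$ by this root.

Now let $v\notin S_0$. Since $|x|_v=|u|_v$, we have $\ell_v\in\pi_v\ZZ$. For $j\leq M-2$, equation \eqref{eq:near} gives
\[\beta_j:=-\log|w_j-\omega_j|_v=(d-1)\ell_v/\alpha_j\geq\ell_v.\]
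Also $|w_j-\omega_j|_v=|w_j^e-\omega_j^e|_v$, where $w_j^e\in K$ and $K(\omega_j)/K$ is unramified at $v$. So $\beta_j/\pi_v$ is an integer, and $d-1$ divides $\alpha_j\beta_j/\pi_v$. Suppose that $d\geq4$. If $\beta_j\leq2\pi_v$, then $2\alpha_j=d-1$. This makes $d$ odd, so $e\geq3$ and $(d-1)/2\leq d/3$, which is false. Hence $\beta_j\geq3\pi_v$.

Put $w_j'=f^j(y)/u$ and $\rho_j=-\log|w_j-w_j'|_v\geq0$, so that $\rho_0=\rho_v(x,y)$. If $j\leq M-2$ and $\rho_j>0$, then $w_j$ and $w_j'$ have the same nearest root, and so $\rho_j\geq\beta_j$. If $\rho_j>\beta_j$, consider the product
\[\frac{\psi(w_j')}{\psi(w_j)}=\prod_{g(\omega)=0}\left(1+\frac{w_j'-w_j}{w_j-\omega}\right),\]
taken with multiplicity. The $\alpha_j$ factors with $\omega=\omega_j$ are strictly farther from $1$ than the others, and $\alpha_j$ is a unit, so $\rho_{j+1}=\rho_j-\beta_j$. Therefore $\rho_v(x,y)$ is either a partial sum (possibly empty) of $\beta_0+\cdots+\beta_{M-2}$, or larger than $(M-1)\ell_v$. The same holds for $\rho_v(x,y')$, and \eqref{it:gap} follows.
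\end{proof}

\section{Canonical height lower bound in terms of ramification}\label{sec:disc}

From now on $z_i=f^i(z)$. To say that $z$ has at least $N$ distinct iterates is to say that $z_0,\ldots,z_{N-1}$ are distinct.

\begin{lemma}\label{lem:ram}
Given $d\geq2$, $D\geq1$, and $\eta>0$, there exist $J$, $N$, and $C$ with the following property. Let $K/\QQ$ be Galois of degree at most $D$, let $f\in K[z]$ be monic and centred of degree $d$ with $h(f)>C$, and let $z\in K$ have at least $N$ distinct iterates. Then each $\sigma\in\operatorname{Gal}(K/\QQ)$ satisfies one of the following:
\begin{enumerate}
\item\label{it:small} $\displaystyle\sum_{v\,:\,\sigma\in I_v}n_v\pi_v\leq\eta h(f)+C(\hat h_f(z)+1)$;
\item\label{it:sym} there is a root of unity $\xi$, of order prime to $d$, such that $\sigma z_J=\xi z_J$ and $(\sigma f)(\xi^{d^j}X)=\xi^{d^{j+1}}f(X)$ for all $j\geq0$.
\end{enumerate}
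\end{lemma}

\begin{proof}
With $n$ and $\kappa$ as in Lemma~\ref{lem:det}, choose $r$ so that $4(d-1)r/\kappa\leq\eta$. Put $m=2nd^{2n}$ and $J=m^2+2n$, and take $N>J+2n+(2n)^{D+1}$. Consider the matrix with entries $z_i^a(\sigma z_i)^b$, with rows indexed by $0\leq i\leq J$ and columns by $0\leq a,b<n$.

First suppose that it has a non-zero minor $\Delta$ of size $n^2$. Let $\ell_v'$ and $G_v'$ be the quantities attached to $\sigma f$. Passing to the basis $P_a(X)\,\sigma P_b(Y)$ and using Lemma~\ref{lem:escape}, we have at every place
\[\log|\Delta|_v\leq(d-1)rn^2\Big(\ell_v+\ell_v'+d^{J+r}\big(G_v(z)+G_v'(\sigma z)\big)\Big)+O_v(1).\]
Suppose that $\sigma\in I_v$, so that $\ell'_v=\ell_v$. If $\log|z_i|_v\leq\ell_v$ for all $i\leq J+r$, then Lemma~\ref{lem:det} improves this bound by $\frac12\kappa n^2\pi_v$. If $\log|z_i|_v>\ell_v$ for some such $i$, then $\pi_v\leq\log|z_i|_v\leq d^{J+r}G_v(z)$. Since heights are Galois invariant, the product formula for $\Delta$ gives \eqref{it:small}.

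Otherwise the points $\mathbf z_i=(z_i,\sigma z_i)$ with $i\leq J$ are zeros of a non-zero polynomial $A(X,Y)$ of degree less than $2n$. Let $\Phi=(f,\sigma f)$. Let $V_j$ be the common zero set of $A,A\circ\Phi,\ldots,A\circ\Phi^j$, and let $C_j$ be the union of its one-dimensional components. The $C_j$ decrease, and $C_0$ has fewer than $2n$ components, so $C_j=C_{j+1}$ for some $j<2n$. As $\Phi$ is finite and $\Phi(V_{j+1})\subseteq V_j$, it maps each component of $C_j$ onto a component of $C_j$. By B\'ezout's Theorem, $V_j$ has at most $m^2$ isolated points, so one of $\mathbf z_0,\ldots,\mathbf z_{m^2}$ lies on $C_j$. Hence $\mathbf z_J$ lies on an irreducible curve $Z$ of degree less than $2n$, with $\Phi^p(Z)=Z$ for some $1\leq p<2n$. Since $z_{J+p}\neq z_J$, neither coordinate is constant on $Z$.

We claim that $Z$ is a line through the origin. The first step is the parametrization of invariant curves in \cite[Proposition~2.34]{medsca}, whose proof we recall. On the smooth projective model of $Z$, the map $\Phi^p$ induces a self-map $\phi$ of degree $q=d^p$, with
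\[X\circ\phi=f^p\circ X,\qquad Y\circ\phi=\sigma f^p\circ Y.\]
The set $E$ of poles of $X$ or $Y$ satisfies $\phi^{-1}(E)=E$, so $\phi$ is totally ramified along $E$. By Riemann--Hurwitz, the curve is rational and $\#E\leq2$. If $\#E=2$, then $\phi$ is unramified elsewhere, and the critical values of every $f^{pj}$ lie in $X(E)$ or among those of $X$. Then $f$ is post-critically finite. Such polynomials have height bounded in terms of $d$ \cite{ingrampcf}, so this case is excluded by taking $C$ large. Thus $X$, $Y$, and $\phi$ are polynomials in a parameter. Write $a=\deg X$ and $b=\deg Y$.

Let $o\leq D$ be the order of $\sigma$, and extend $\sigma$ to $\overline\QQ\subseteq\CC$. Let $\Omega$ be the set of $(x_0,\ldots,x_{o-1})\in\CC^o$ with $(x_j,x_{j+1})\in\sigma^jZ$ for $0\leq j<o$, where $x_o=x_0$. On $\Omega$ each difference $a\log^+|x_{j+1}|-b\log^+|x_j|$ is bounded. If $a\neq b$, then $\Omega$ is bounded, hence finite, and so it has at most $(2n)^D$ points. But $\Omega$ contains $(\sigma^jz_i)_j$ for $i=J,J+p,J+2p,\ldots$, contrary to the choice of $N$. So $a=b$.

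Let $\xi$ be the ratio of the leading coefficient of $Y$ to that of $X$. The functional equations give $\xi^q=\xi$. As $f^p$ is monic and centred,
\[(Y-\xi X)\circ\phi=Y^q-(\xi X)^q+(\text{terms of degree at most }a(q-2)).\]
If $Y-\xi X$ were non-zero, of degree $a'<a$, the left side would have degree $qa'$ and the right side degree $a(q-1)+a'>qa'$. So $Z$ is the line $Y=\xi X$.

The same argument shows that each $\Phi^j(Z)$ is a line $Y=\xi_jX$. Then $(\sigma f)(\xi_jX)=\xi_{j+1}f(X)$, and leading coefficients give $\xi_{j+1}=\xi_j^d$. This is \eqref{it:sym}.
\end{proof}

Each of our theorems will be deduced from an inequality of the form
\begin{equation}\label{eq:goal}
\hat h_{f_t}(z)\geq\epsilon h(t)-C\quad\text{whenever $z$ has at least $N$ distinct iterates,}
\end{equation}
or from its analogue with $h(f)$ in place of $h(t)$. To see that this suffices, first let $h(t)$ be large. Then non-preperiodic points have height at least $\epsilon h(t)/2$, and every preperiodic point solves $f_t^i(z)=f_t^j(z)$ for some $i<j<N$. By Northcott's Theorem only finitely many other $t$ have bounded degree, and for each of them only finitely many $z$ of bounded degree have $\hat h_{f_t}(z)\leq1$. Finally, the maximum in \eqref{eq:lang} is $O(h(t)+1)$, with a constant depending on the family and on $[K:\QQ]$ (see \c\cite[\S3]{ingram}).

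We will also use the fact that the exponent of a prime in the discriminant of a number field is bounded in terms of the degree.

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Apply Lemma~\ref{lem:ram} in the Galois closure of $K$. If $\sigma$ satisfies \eqref{it:sym} and $\xi^{d^p}=\xi$, then $\sigma f^p$ is conjugate to $f^p$, so $\sigma$ fixes $k_f$. A rational prime $l$ which ramifies in $k_f$ lies below a place $v$ whose inertia group contains some $\sigma$ not fixing $k_f$, and $n_v\pi_v\geq(\log l)/D!$. Summing \eqref{it:small} over these $\sigma$, with $\eta$ small in terms of $\gamma$ and $D$, gives
\[\gamma h(f)\leq\log|\Disc k_f|\leq\tfrac12\gamma h(f)+C'(\hat h_f(z)+1)\]
whenever $h(f)>C$ and $z$ has at least $N$ distinct iterates. This is the analogue of \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:field}
Given a weighted homogeneous family $f$ over $k$, an integer $D\geq1$, and $\eta>0$, there exist $J$, $N$, and $C$ with the following property. Suppose that $[k(t,z):k]\leq D$, that $h(t)>C$, that $z$ has at least $N$ distinct iterates under $f_t$, and that $y=z_J\neq0$. Then the field $K_1=k(y^{d-1},t/y^e)$ satisfies
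\[\log|\Disc K_1|\leq\eta h(t)+C(\hat h_{f_t}(z)+1).\]
\end{lemma}

\begin{proof}
Let $\alpha^{d-1}$ be the leading coefficient of $f_t$. Replacing $(F,t,z)$ by $(\alpha^{1-d}F,\alpha^et,\alpha z)$ conjugates $f_t$ to a monic polynomial and does not change $K_1$. So we may assume that $f_t$ is monic. It is centred because $e\geq2$, and $h(f_t)=h(t)/e+O(1)$.

Apply Lemma~\ref{lem:ram} in the Galois closure of $k(t,z)$ over $\QQ$, and suppose that $\sigma$ fixes $k$ and satisfies \eqref{it:sym}. Since $\xi^df_t(X)=f_{\xi^et}(\xi X)$, the cases $j=0$ and $j=1$ give $\sigma t=\xi^et=\xi^{de}t$. So $\xi^{e(d-1)}=1$. The order of $\xi$ is prime to $e$, whence $\xi^{d-1}=1$, and $\sigma$ fixes $K_1$. We may therefore bound the primes that ramify in $K_1$ but not in $k$ exactly as in the previous proof.
\end{proof}

By Lemma~\ref{lem:escape}, $h(x)\leq h(t)/e+\hat h_{f_t}(x)+O(1)$, whereas $h(f_t(0))=dh(t)/e+O(1)$. So \eqref{eq:goal} is immediate when one of a bounded number of iterates of $z$ is zero. We disregard this case from now on.

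\begin{proof}[Proof of Theorem~\ref{th:disc}]
The field $K_1$ of Lemma~\ref{lem:field} contains $t^{d-1}$, so $\gamma h(t)\leq\log|\Disc K_1|$. Taking $\eta=\gamma/2$ gives \eqref{eq:goal}.
\end{proof}

\section{Points of small height and $abc$ triples}\label{sec:abc}

For $\lambda\in K\setminus\{0,1\}$, write $\lambda=-A/B$ with $A+B+C=0$, and put
\[\delta_v=\delta_v(\lambda)=3\log\max\{|A|_v,|B|_v,|C|_v\}-\log|ABC|_v.\]
Then $\delta_v\geq\log|B/A|_v$, and likewise after permuting $A,B,C$. The product formula gives $\sum n_v\delta_v=3h(\lambda)+O(1)$. With
\[\rad_K(\lambda)=\sum_{v\text{ finite}}n_v\min\{\delta_v,\pi_v\},\]
the $abc$ Conjecture for $K$ states that $h(\lambda)\leq(1+\eta)\rad_K(\lambda)+C(K,\eta)$ for every $\eta>0$. The $abc$ Conjecture in bounded degree states that, for all $D$ and $\eta>0$,
\begin{equation}\label{eq:abcD}
h(\lambda)\leq(1+\eta)\rad_K(\lambda)+C(D,\eta)(1+\log|\Disc K|)\quad\text{if }[K:\QQ]\leq D.
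\end{equation}

In this section $f=f_t$ is weighted homogeneous, $t\in K^*$, and $H=\sum n_v\ell_v=h(t)/e$. We use the quantity
\[R(\lambda)=\sum_{\substack{v\notin S_0\\|t|_v>1}}n_v\min\{\delta_v,\pi_v\}+\sum_{\substack{v\notin S_0\\|t|_v\leq1}}n_v\delta_v,\]
which satisfies $\rad_K(\lambda)\leq R(\lambda)+O(1)$ with a constant depending only on the family.

\begin{lemma}\label{lem:triple}
There exist $0<c<1$, $N$, and $C_1$, depending only on $d$, and $C_2$, depending only on the family, with the following property. Let $z\in K$ have more than $3N$ distinct iterates, and put $E=C_1\hat h_f(z)+C_2$.
\begin{enumerate}
\item\label{it:general} There exists $\lambda\in K\setminus\{0,1\}$ with
\[R(\lambda)+cH-E\leq h(\lambda)\leq2dH+E.\]
\item\label{it:uni} Suppose that $f(z)=z^d+t$ with $d\geq5$, that $K=\QQ(t,z)$, and that $z_0,\ldots,z_N$ are non-zero. Then there exists $\lambda\neq0,1$ in $K_1=\QQ(z^{d-1},t/z^d)$ satisfying the same inequalities with $\rad_{K_1}(\lambda)$ in place of $R(\lambda)$.
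\end{enumerate}
\end{lemma}

We first set up the proof. Let $N$ be large in terms of $d$, and put $r=\lceil\log_dN\rceil$ and $\theta=2(d-1)r/(N-1)$, so that $\theta\to0$ as $N\to\infty$. Write $\cE_v$ for any quantity bounded in absolute value by $C(d,N)G_v(z)+O_v(1)$. Write $\cE$ for any quantity bounded by $C(d,N)\hat h_f(z)+C'$, with $C'$ depending only on $N$ and the family. It will be convenient to redefine $\pi_v=0$ for $v\in S_0$. Let
\[\cG=\{v\notin S_0:|t|_v\leq1,\ |z|_v\leq1\},\qquad\cB=\{v:\ell_v>\mathfrak c_v,\ d^{4N}G_v(z)\leq\ell_v\}.\]

For $v\in\cB$ the points $z_0,\ldots,z_{3N}$ are $N$-bounded, and $\pi_v\leq\ell_v$. For $v\notin\cB$ we have $\ell_v=\cE_v$, and so $\sum_{\cB}n_v\ell_v=H+\cE$. For $v\notin\cB\cup\cG$ we also have $\pi_v=\cE_v$, because $\pi_v\leq e\ell_v$ if $|t|_v>1$, and $\pi_v\leq G_v(z)$ otherwise. Finally, for distinct $i,j\leq3N$, Lemma~\ref{lem:escape} gives $\rho_v(z_i,z_j)\geq\cE_v$ at all places, and $\rho_v(z_i,z_j)\geq O_v(1)$ on $\cB$. Since $\sum_vn_v\rho_v(z_i,z_j)=H$, it follows that
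\begin{equation}\label{eq:total}
\sum_{v\in\cB}n_v\rho_v(z_i,z_j)\leq H+\cE.
\end{equation}

\begin{lemma}\label{lem:average}
Let $I\subseteq[0,3N]$ be a set of $N$ integers.
\begin{enumerate}
\item\label{it:good} The average of $\sum_{v\notin\cB}n_v\rho_v(z_i,z_j)$ over distinct $i,j\in I$ is at most $\theta H+\cE$. The same is true of the sum over $v\in\cG$.
\item\label{it:crowd} Let $Q=d^{d+3}$ and $\lambda_{ijm}=(z_i-z_j)/(z_i-z_m)$. The average of
\[\sum_{v\in\cB}n_v\max\{0,\delta_v(\lambda_{ijm})-d\ell_v\}\]
over distinct $i,j,m\in I$ is at least $H/(8Q)+\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{it:good} is Benedetto's argument \cite{benedetto}. Up to sign and a fixed power of the leading coefficient of $f$, the product $\prod_{i<j}(z_i-z_j)$ equals $\det(P_b(z_i))_{i\in I,\,b<N}$. By Lemma~\ref{lem:escape}, the average of $\log|z_i-z_j|_v$ is at most $\theta\ell_v+\cE_v$. The product formula gives
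\[\sum_{v\notin\cB}n_v\rho_v(z_i,z_j)=\sum_{v\in\cB}n_v\log|z_i-z_j|_v+\cE,\]
and the first claim follows. The second follows because $\rho_v\geq\cE_v$.

For \eqref{it:crowd}, fix $v\in\cB$, and divide $I$ into $Q$ classes using Lemma~\ref{lem:itin}\eqref{it:classes} with $L=d+3$. At least half of the indices $i$ lie in classes with at least $N/(2Q)$ members. For such an $i$ and any $m\neq i$, a proportion at least $1/(4Q)$ of the indices $j\neq i,m$ lie in the class of $i$, provided that $N\geq8Q$. For these $j$,
\[\delta_v(\lambda_{ijm})-d\ell_v\geq\rho_v(z_i,z_j)-\rho_v(z_i,z_m)-d\ell_v\geq3\ell_v-\rho_v(z_i,z_m)+O_v(1).\]
Let $\bar\rho_v$ be the average of $\rho_v(z_i,z_m)$ over all distinct $i,m\in I$. As $\rho_v\geq O_v(1)$, the average of $\max\{0,\delta_v-d\ell_v\}$ is at least $(\frac32\ell_v-\bar\rho_v)/(4Q)+O_v(1)$. Now sum over $\cB$ and use \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triple}\eqref{it:general}]
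We take $A$, $B$, and $C$ to be single differences, or products of two differences, of points $\pm z_i$ with distinct indices. Lemma~\ref{lem:escape} then gives $h(\lambda)\leq2H+\cE$. If $v\notin S_0$ and $|t|_v\leq1<|z|_v$, then $\log|z_i\pm z_j|_v=d^{\max\{i,j\}}G_v(z)$, so $\delta_v=\cE_v$. Hence, with $X_v=\delta_v-3\min\{\delta_v,\pi_v\}$,
\begin{equation}\label{eq:excess}
3h(\lambda)-3R(\lambda)\geq\sum_{v\in\cB}n_vX_v-3\sum_{v\in\cG}n_v\delta_v+\cE.
\end{equation}
On $\cG$ we have $\delta_v\leq-\log|ABC|_v$. It suffices to show that, for $N$ large, the right side of \eqref{eq:excess} is at least $3cH+\cE$ on average over some collection of $\lambda$.

\smallskip\noindent\emph{The case $d\geq4$.} Use $\lambda_{ijm}$ for distinct $i,j,m\in[0,N)$, and let $s_v$ be the sum of $\rho_v$ over the three pairs from $z_i,z_j,z_m$. For $v\in\cB\setminus S_0$, two of these three values are equal, and $\delta_v$ is the amount by which the third exceeds them. By Lemma~\ref{lem:itin}\eqref{it:gap}, $X_v\geq0$ unless $s_v>(N-1)\ell_v$. Since $X_v\geq\delta_v-3\ell_v$ in any case, for all $v\in\cB$ we get
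\[X_v\geq\max\{0,\delta_v-d\ell_v\}-\frac{3s_v}{N-1}+O_v(1).\]
By \eqref{eq:total} and Lemma~\ref{lem:average}, the right side of \eqref{eq:excess} has average at least
\[\left(\frac1{8Q}-\frac9{N-1}-9\theta\right)H+\cE,\]
as required.

\smallskip\noindent\emph{The cases $d=2$ and $d=3$.} Here $e=d$, so $g$ has simple roots. For $0\leq i<N$, put
\[(x_1,x_2,x_3,x_4)=\begin{cases}(z_i,z_{i+1},-z_{i+2},z_{i+3})&\text{if }d=2,\\(z_i,z_{i+3},z_{i+6},z_{i+9})&\text{if }d=3.\end{cases}\]
These points are distinct, since their images under $f$ are. Take
\[A=(x_1-x_2)(x_3-x_4),\quad B=(x_1-x_3)(x_4-x_2),\quad C=(x_1-x_4)(x_2-x_3).\]

Consider one of the six differences, with indices $j<j'\leq j+9$. For $v\in\cG$ it divides $z_{j+1}-z_{j'+1}$, which divides $z_a-z_b$ whenever $a,b\in[2N,3N)$ are congruent modulo $j'-j$. These make up at least $1/18$ of the pairs $a\neq b$. So Lemma~\ref{lem:average}\eqref{it:good} gives
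\begin{equation}\label{eq:goodsmall}
\sum_{v\in\cG}n_v\delta_v\leq108\,\theta H+\cE.
\end{equation}

Now let $v\in\cB$, and let $\omega_0\omega_1\cdots$ be the itinerary of $z$. Partition the four points by the first $L$ letters of their itineraries, and let $c_L$ be the number of parts of size exactly two. Put $L_0=9$ if $d=2$, and $L_0=3$ if $d=3$. Then $\Psi=(d-1)\sum_{L=1}^{L_0}c_L$ is a function of the word $\omega_i\cdots\omega_{i+11}$, with $0\leq\Psi\leq18$. We claim that
\begin{equation}\label{eq:Psi}
\delta_v\geq\Psi\ell_v+O_v(1).
\end{equation}
This is clear if $\Psi=0$. Otherwise, relabel so that $\{x_1,x_2\}$ is a part at the first level with $c_L>0$. Let $\chi_{ab}(L)$ be $1$ if $x_a$ and $x_b$ lie in the same part at level $L$, and $0$ if not. Then $c_L=\chi_{12}+\chi_{34}-\chi_{13}-\chi_{24}$ for every $L$. Indeed, at earlier levels $x_1$ and $x_2$ lie in a part of size three or four, and both sides vanish; from that level on, $\chi_{13}=\chi_{24}=0$. Now \eqref{eq:Psi} follows from $\delta_v\geq\log|B/A|_v$ and Lemma~\ref{lem:itin}\eqref{it:words}.

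Next we compute the mean of $\Psi$ over all $d^{12}$ words. If $d=3$, the four itineraries use disjoint blocks of letters, and the mean is
\[2\sum_{L=1}^36\cdot3^{-L}(1-3^{-L})^2=\frac{21280}{6561}>3+\frac16.\]
If $d=2$, identify the roots of $g$ with $\pm1$ and take $i=0$. The itineraries are
\[(\omega_0,\omega_1,\omega_2,\ldots),\quad(\omega_1,\omega_2,\omega_3,\ldots),\quad(-\omega_2,\omega_3,\omega_4,\ldots),\quad(\omega_3,\omega_4,\omega_5,\ldots).\]
Let $\nu_j$ be the number of $j$-element subsets of these that share their first $L$ letters, so that $c_L=\nu_2-3\nu_3+6\nu_4$. Each pair agrees with probability $2^{-L}$. The four first letters are independent, so $c_1$ has mean $3/4$. For $L\geq2$ the triples behave as follows.
\begin{itemize}
\item $x_1,x_2,x_3$ never agree, as this needs $\omega_1=-\omega_2$ and $\omega_1=\omega_2$. So $\nu_4=0$.
\item $x_2,x_3,x_4$ never agree, as this needs $-\omega_2=\omega_3$ and $\omega_2=\omega_3$.
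\item $x_1,x_2,x_4$ agree exactly when $\omega_0=\cdots=\omega_{L+2}$, with probability $2^{-L-2}$.
\item $x_1,x_3,x_4$ agree for $L=2$ exactly when $\omega_0=\omega_1=-\omega_2=\omega_3=\omega_4$, with probability $1/16$. They never agree for $L\geq3$, which also needs $\omega_2=\omega_4$.
\end{itemize}
So the mean of $\Psi$ is
\[\frac34+\frac98+\frac{21}4\sum_{L=3}^92^{-L}=\frac{6507}{2048}>3+\frac16.\]

It remains to show that the words that actually occur are nearly equidistributed (compare \cite{looper21}). For a word $W$ of length $L$, let $p_v(W)$ be the proportion of $i\in[0,N)$ with $\omega_i\cdots\omega_{i+L-1}=W$. Put
\[V_{v,L}=\sum_W(p_v(W)-d^{-L})^2=\sum_Wp_v(W)^2-d^{-L}.\]
We may assume that $r\geq12$. By Lemma~\ref{lem:itin}\eqref{it:words},
\begin{align*}
\frac1{N^2}\sum_{\substack{0\leq i,j<N\\i\neq j}}\rho_v(z_i,z_j)&\geq(d-1)\ell_v\sum_{L=1}^r\left(d^{-L}+V_{v,L}-\frac1N\right)+O_v(1)\\
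&\geq(1-\theta+V_{v,12})\ell_v+O_v(1).
\end{align*}
With \eqref{eq:total}, this gives $\sum_{\cB}n_v\ell_vV_{v,12}\leq\theta H+\cE$. By Cauchy--Schwarz, the average of $\Psi$ over $i$ differs from its mean over all words by at most
\[18d^6V_{v,12}^{1/2}\leq\tfrac1{12}+972d^{12}V_{v,12}.\]
Now use \eqref{eq:goodsmall}, \eqref{eq:Psi}, and $X_v\geq\delta_v-3\ell_v$. The right side of \eqref{eq:excess} has average at least $\big(\frac1{12}-(972d^{12}+324)\theta\big)H+\cE$, as required.
\end{proof}

The field $K/K_1$ may ramify at the bad places, so the radical over $K_1$ can be larger than that over $K$ by a factor of $d-1$. For \eqref{it:uni} we compensate by including the critical value $t$ in the cross-ratio.

\begin{proof}[Proof of Lemma~\ref{lem:triple}\eqref{it:uni}]
By induction $z_i/z\in K_1$ for all $i$, and $K=K_1(z)$ has degree less than $d$ over $K_1$. For distinct $i,j,m\in[0,N)$, take
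\[A=z_i^d(z_{j+1}-z_{m+1}),\quad B=z_j^d(z_{m+1}-z_{i+1}),\quad C=z_m^d(z_{i+1}-z_{j+1}).\]
Since $z_{j+1}-z_{m+1}=z_j^d-z_m^d$, these sum to zero. Also $\lambda=-A/B\in K_1$ and $h(\lambda)\leq2dH+\cE$.

For a place $v\notin S_0$ of $K$, let $\tilde\pi_v\leq d\pi_v$ be the positive generator of $\log|K_1^*|_v$. Put $\tilde\pi_v=0$ on $S_0$. With $X_v=\delta_v-3\min\{\delta_v,\tilde\pi_v\}$ we have
\[3h(\lambda)-3\rad_{K_1}(\lambda)=\sum_vn_vX_v+\cE.\]
Let $s_v$ be the sum of $\rho_v$ over the three pairs from $z_{i+1},z_{j+1},z_{m+1}$, and let $\mu_v=-\log|z_iz_jz_m|_v$.

Suppose that $v\notin\cB$, so that $s_v,\mu_v\geq\cE_v$. By symmetry, assume that $|z_i|_v\geq|z_j|_v,|z_m|_v$. Then $\log|z_{j+1}-z_{m+1}|_v\leq d\log|z_i|_v+O_v(1)$, so $-\log|A|_v\leq2s_v+\cE_v$. Hence
\[\delta_v\geq3\log|A|_v-\log|ABC|_v\geq d\mu_v-5s_v+\cE_v.\]
We also have $\min\{\delta_v,\tilde\pi_v\}\leq\mu_v+ds_v+\cE_v$. This is clear if $v\notin\cG$, where $\tilde\pi_v=\cE_v$. It is also clear if $v\in\cG$ and $s_v>0$, where $\pi_v\leq s_v$. In the remaining case $|z_i|_v=1$, so $\mu_v=-\log|z_jz_m/z_i^2|_v\in\tilde\pi_v\ZZ$, and $\delta_v=0$ unless $\mu_v>0$. Therefore
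\[X_v\geq(d-3)\mu_v-(3d+5)s_v+\cE_v\qquad(v\notin\cB).\]

For $v\in\cB$, each of $z_i,z_j,z_m$ has logarithmic absolute value $\ell_v+O_v(1)$. By the product formula, $\sum_{v\notin\cB}n_v\mu_v=3H+\cE$. On $\cB$ we also have
\[\delta_v=\delta_v(\lambda_{i+1,j+1,m+1})+O_v(1)\leq s_v+O_v(1),\]
and $\tilde\pi_v\leq d\ell_v$ because $z^{d-1}\in K_1$. So
\[X_v\geq-2s_v+3\max\{0,\delta_v(\lambda_{i+1,j+1,m+1})-d\ell_v\}+O_v(1)\qquad(v\in\cB).\]
By \eqref{eq:total} and Lemma~\ref{lem:average} with $I=\{1,\ldots,N\}$, the average of $\sum n_vX_v$ is at least
\[\left(3(d-3)-6+\frac3{8Q}-3(3d+5)\theta\right)H+\cE.\]
For $d\geq5$ and $N$ large, the coefficient of $H$ is positive.
\end{proof}

\section{The proofs of Theorems~\ref{th:abc} and~\ref{th:degree}}\label{sec:end}

Throughout this section $c$ is the constant of Lemma~\ref{lem:triple}, and $\eta=c/(4d)$.

\begin{proof}[Proof of Theorem~\ref{th:abc}]
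Let $\lambda$ be given by Lemma~\ref{lem:triple}\eqref{it:general}. In both cases of the theorem we have
\[(1-\eta)h(\lambda)\leq R(\lambda)+C,\]
with $C$ independent of $t$ and $z$. In the first case this follows from the $abc$ Conjecture. In the second, enlarge $S$ to contain $S_0$. Roth's Theorem \cite[Theorem~6.2.3]{bg}, applied to the points $0$, $1$, and $\infty$, gives
\[\sum_{v\in S}n_v\delta_v\leq(2+\eta)h(\lambda)+O(1).\]
Since $t\in\mathcal O_{K,S}$, the sum over $v\notin S$ is at most $R(\lambda)$, and the claim follows.

Thus $cH-E\leq\eta(2dH+E)+C$, and so
\[\frac{c}{2d}h(t)\leq\frac c2H\leq2C_1\hat h_{f_t}(z)+2C_2+C.\]
This is \eqref{eq:goal}, and we may take $\epsilon_d=c/(8dC_1)$ and $N_d=3N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
In the case $f_t(z)=z^d+t$ with $d\geq5$, we may assume that $k=\QQ$. Let $\eta'>0$ be chosen below, and let $y=z_J$ and $K_1=k(y^{d-1},t/y^e)$ be given by Lemma~\ref{lem:field} with $\eta'$ in place of $\eta$. In proving \eqref{eq:goal}, we may assume that $h(t)$ is large and that sufficiently many iterates of $z$ are distinct and non-zero. Put $K_2=k(t,y)=K_1(y)$.

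Suppose first that $\gcd(D,d-1)=1$. The degree $D'=[K_2:K_1]$ divides $D$. The norm of $y$ to $K_1$ is $\xi y^{D'}$, with $\xi$ in the group $\boldsymbol\mu_{d-1}$ of roots of unity. So $K_1(\boldsymbol\mu_{d-1})$ contains $y^{D'}$ and $y^{d-1}$, and hence $y$. Every prime that ramifies in $K_2$ therefore ramifies in $K_1$ or divides $d-1$, and
\[\log|\Disc K_2|\ll1+\log|\Disc K_1|,\]
with a constant depending only on $f$ and $D$. In this case we apply Lemma~\ref{lem:triple}\eqref{it:general} to $y\in K_2$, and use \eqref{eq:abcD} over $K_2$. In the other case we apply Lemma~\ref{lem:triple}\eqref{it:uni} to $y\in K_2$, and use \eqref{eq:abcD} over $K_1$.

Either way, the computation in the previous proof gives
\[\frac c{2d}h(t)\leq2C_1d^J\hat h_{f_t}(z)+C_3(1+\log|\Disc K_1|),\]
where $C_3$ depends only on $f$ and $D$, and in particular not on $\eta'$. Taking $\eta'=c/(4dC_3)$, Lemma~\ref{lem:field} turns this into \eqref{eq:goal}.
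\end{proof}

\begin{remark}
The only obstacle to proving Theorem~\ref{th:degree} for all families and all $D$ by this method is ramification in $K_2/K_1$. Lemma~\ref{lem:ram} cannot detect it, because $z\mapsto\xi z$ conjugates $f_t$ to $f_{\xi^et}$ whenever $\xi^{d-1}=1$. For $z^d+t$ over $\QQ$, the cases left open are $d=3$ with $2\mid D$, and $d=4$ with $3\mid D$.
\end{remark}

\end{document}
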